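\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\mathsf{Enc}}
\newcommand{\dec}{\mathsf{Dec}}
\newcommand{\BSC}{\mathsf{BSC}}
\newcommand{\er}{\mathsf{err}}
\newcommand{\noise}{\mathsf{noise}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dGV}{\delta_{\mathrm{GV}}}
\newcommand{\kin}{k_{\mathsf{in}}}
\newcommand{\nin}{n_{\mathsf{in}}}
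\newcommand{\Q}{\mathcal{Q}}

\title{Deterministic Rateless Codes with\\ Optimal Error Exponent or Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rateless code turns a $k$-bit message into an unending stream, from which each receiver collects as many bits as its channel requires. For the binary symmetric channel, Applebaum, David and Even gave a deterministic capacity-achieving rateless code with error probability $2^{-\Omega(k/\beta)}$ and running time $\beta$ per bit, where $\beta$ is any super-constant function.

We give two deterministic codes, each of which removes $\beta$ from one of these bounds. The first has error $2^{-\Omega(k)}$ for every crossover probability and every gap $\delta$ to capacity, and is decoded in subexponential time. Near capacity its error exponent meets the sphere-packing bound, and is therefore optimal even among block codes with unbounded decoders. The second keeps the error $2^{-\Omega(k/\beta)}$ and runs in linear time. Both codes achieve capacity on \emph{every window} of consecutive bits, which answers a question of Applebaum, David and Even. Exponentially small error together with polynomial-time decoding remains open.

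The main tool is a subexponential-time soft-decision decoder for Reed--Solomon codes over prime fields that works up to the information-theoretic limit. It builds on the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng.
\end{abstract}

\section{Introduction}
A station broadcasts a message $m\in\bit^k$ to an audience about which it knows nothing. Each listener hears the broadcast through a binary symmetric channel (BSC) with its own crossover probability $p$, and tunes in at a time of its own choosing. By Shannon's converse, a listener needs about $k/C(p)$ bits, where $C(p)=1-H(p)$ is the capacity. A \emph{rateless code} tries to serve all listeners at this cost with one infinite codeword. It \emph{achieves capacity} if $n=k/(C(p)-\delta)$ received bits suffice for every $p$ and every constant gap $\delta>0$.

Random linear codes have this property, but no efficient decoder is known for them. Efficient randomized constructions were found for erasure channels~\cite{Lub02,Sho06}, Gaussian channels~\cite{ETW12} and the BSC~\cite{PIF12}. Applebaum, David and Even~\cite{ADE14} gave the first deterministic construction for the BSC. For any function $\beta=\omega(1)$, their code encodes and decodes a prefix of length $n$ in time $\beta n$, with error probability $2^{-\Omega(k/\beta)}$. They also obtain linear time and exponentially small error, but only from a code that is designed for a given $\delta$.

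Their guarantee covers listeners who are present from the first bit, and they ask whether late listeners can be served as well. They also ask whether the distance of their inner code, which is $\Omega((n-k)/\log n)$, can be made linear.

\subsection{Our Results}
A \emph{window} is a run of consecutive bits of the codeword. The decoder is told where its window starts, but is told neither $p$ nor $\delta$. Let $D(\tau\|p)$ be the binary relative entropy, and put
\begin{equation}\label{eq:E}
E(R,p)=\min_{0\le\tau\le1/2}\Bigl(D(\tau\|p)+\max\{0,\,1-R-H(\tau)\}\Bigr),
\qquad Z(p)=2\sqrt{p(1-p)} .
\end{equation}
These are the random-coding exponent and the Bhattacharyya parameter of the channel. Our first result is a single code whose error is exponentially small at every rate below capacity.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $\gamma\in(0,1)$. There is a deterministic rateless code with the following properties. Let $p\in(0,\frac12)$ and $\delta\in(0,C(p))$ be arbitrary constants, and put $R=C(p)-\delta$ and $n=\lceil k/R\rceil$.
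\begin{itemize}
\item (\textbf{Exponential error}) For every message and every window of $n$ bits, the probability of a decoding error over $\BSC(p)$ is at most $2^{-n(E^*-o(1))}$, where
\[
E^*=\min\Bigl\{E(R,p),\ \Delta(R)\log\frac1{Z(p)}\Bigr\}>0
\]
and $\Delta(R)\in(0,\frac12)$ solves $H(\Delta)+\Delta=\gamma(1-R)$.
\item (\textbf{Optimality}) There is $\delta_0=\delta_0(p,\gamma)>0$ such that $E^*=E(R,p)$ whenever $\delta\le\delta_0$. In this range no binary code of rate $R$ has a larger error exponent.
\item (\textbf{Complexity}) After a deterministic preprocessing step that depends only on $k$ and takes time $2^{k^{\gamma+o(1)}}$, a window is encoded in time $n\cdot\poly(\log n)$. The decoder always halts in time $2^{O(k/\log^2k)}$. Except with probability $2^{-\Omega(n)}$, it halts in time $2^{k^{1-\delta/2}}$.
\end{itemize}
\end{theorem}

Our second result keeps the error bound of~\cite{ADE14}, extends it to all windows, and removes $\beta$ from the running time.

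\begin{theorem}\label{thm:linear}
Fix a function $\beta(k)=\omega(1)$ that is computable in time $O(k)$. There is a deterministic linear rateless code with the following properties, for all $p,\delta,n$ as in Theorem~\ref{thm:main}.
\begin{itemize}
\item (\textbf{Capacity on every window}) For every message and every window of $n$ bits, the probability of a decoding error over $\BSC(p)$ is $2^{-\Omega(k/\beta)}$.
\item (\textbf{Complexity}) For $k\ge k_0(p,\delta)$, a window is encoded and decoded in time $O(n)$ on a word RAM. The constant does not depend on $p$, $\delta$ or $\beta$.
\end{itemize}
\end{theorem}

As usual for expander-based codes, the graphs used in Theorem~\ref{thm:linear} are built once, in time $\poly(k)$, and their construction is not counted. The inner code of this theorem meets the Gilbert--Varshamov bound on every window of constant rate (Theorem~\ref{thm:inner}). This answers the distance question of~\cite{ADE14} at constant rates.

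\paragraph{Comparison to earlier work.}
Rateless polar codes~\cite{LTCS15} are deterministic and efficient, but their error is not exponentially small. The concatenated fountain codes of Wang and Luo~\cite{WL09} have linear complexity and exponentially small error. They are randomized, and their outer code has a fixed rate below $1$, which keeps each code a constant away from capacity. Even for block codes designed for a known $p$, the best exponents that we know to be attainable in polynomial time are those of Forney and of Blokh and Zyablov~\cite{For66,GI05,WL08}. Both are smaller than $E(R,p)$. To our knowledge, Theorem~\ref{thm:main} is the first result, rateless or not, that attains the optimal exponent with decoding time $2^{o(n)}$.

\subsection{Overview of our constructions}

\subsubsection{Making the error exponentially small}
The first code has no inner redundancy. We view the message as a polynomial $f$ over a prime field $\F_q$ with $q\approx k$, and transmit the binary expansions of $f(0),f(1),f(2),\ldots$. Every window then contains a Reed--Solomon codeword of rate about $R$. The noise leaves about $q^{H(p)}$ candidates for each symbol, and $H(p)$ may be arbitrarily close to $1-R$. So we must recover $f$ from candidate lists of nearly the largest size that counting permits.

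Our starting point is the recent work of Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ26}, who list decode Reed--Solomon codes over prime fields up to capacity (see also the exposition~\cite{HKS26}). They interpolate a differential equation of order $d$ for $f$, although no derivative of $f$ is transmitted, and solve it by Kopparty's algorithm~\cite{Kop15}. Jeronimo~\cite{Jer26} extends this to candidate lists of bounded size. We take from~\cite{BCPZZ26} the local constraints and the idea of giving the $j$th derivative a weight of about $j$. Letting multiplicities depend on likelihoods is an idea of Koetter and Vardy~\cite{KV03}.

What we add is a choice of multiplicities, logarithmic in the likelihoods, and a sharp count of the constraints. The count shows that order $d$ handles lists of size $\Omega(d^{1-R})$. It needs multiplicities of only $O(d\log d)$, compared with $d^3$ in~\cite{BCPZZ26}, and this allows $d=q^{1-o(1)}$. We thus reach the counting limit $q^{1-R-o(1)}$ in subexponential time $q^{O(d)}$.

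The same decoder shows that only subexponentially many differences of codewords have a sparse signed binary expansion. We list them, and restrict $f$ to the multiples of a polynomial that divides none of them. This costs $o(1)$ in rate and gives every window linear distance.

\subsubsection{Making the code run in linear time}
The second code follows the concatenation scheme of~\cite{For66,ADE14}. We make the generating matrix of the inner code periodic. Only polynomially many windows then need to be good, and the method of conditional expectations handles them together. The inner code is short enough to be decoded by table lookup. The outer code is a cascade of expander codes of halving lengths, as in~\cite{Spi96}, so its cost does not grow as its rate tends to $1$.

\subsection{Discussion}
One would most like a single capacity-achieving code with exponentially small error \emph{and} linear-time decoding. We do not obtain such a code, even with polynomial time in place of linear time.

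A Singleton-type argument shows that the scheme of~\cite{ADE14} cannot give one. Fix $R$ and consider the prefix of length $n=k/R$. Two codewords at distance $t$ force an error probability of at least $p^t/2$. Hence exponentially small error for a single $p$ forces relative distance at least some constant $\Delta>0$. Suppose that the prefix consists of blocks of length $o(n)$, each of which can be decoded from its own noisy copy with error probability $o(1)$. Discard blocks of total length just below $\Delta n$. The others still determine the message, so Fano's inequality, applied block by block, gives $R\le(1-\Delta)C(p)+o(1)$. This fails when $C(p)$ is close to $R$. A decoder that removes $\beta$ from the error must therefore work with blocks that cannot be decoded on their own, as the decoder of Theorem~\ref{thm:main} does.

The code of Theorem~\ref{thm:main} is not $\F_2$-linear, and we prove that its exponent is optimal only near capacity. It would be interesting to remove either limitation, or the preprocessing step.

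\section{Rateless Codes}
\paragraph{Notation.}
We write $\log$ for the binary logarithm and $\ln$ for the natural one. Hamming weight and distance are denoted by $\wt$ and $\dist$. The vector $\noise$ has independent entries, each equal to $1$ with probability $p$. For $R\in(0,1)$, let $\dGV(R)\in(0,\frac12)$ solve $H(\dGV)=1-R$. Asymptotic notation refers to $k\to\infty$ with $p,\delta,\gamma$ fixed, and is uniform in the message and the window. We define our codes only for large $k$. Running times refer to a unit-cost RAM with words of $O(\log n)$ bits.

\begin{definition}[rateless code]
A rateless code consists of two deterministic algorithms. The encoder maps $m\in\bit^k$ and $i\ge1$ to a bit $\enc(m,i)$. The decoder maps a string $y$, the length $k$ and an offset $a\ge0$ to a message $\dec(y,k,a)\in\bit^k$. We write $\enc(m,[a+1:a+n])$ for the window of length $n$ at offset $a$.
\end{definition}

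\begin{definition}[the error function]
\[
\er(p,k,n)=\sup_{a\ge0}\ \max_{m\in\bit^k}\ \Pr\bigl[\dec\bigl(\enc(m,[a+1:a+n])+\noise,\,k,\,a\bigr)\ne m\bigr].
\]
\end{definition}

The error function of~\cite{ADE14} is the term $a=0$. Our codewords are periodic with period $\poly(k)$, so the offset is needed only modulo the period.

We use the following classical properties of~\eqref{eq:E}; see~\cite[Chapter~5]{Gal68}. The function $E(R,p)$ is continuous in $R$, is positive for $R<C(p)$, and vanishes at $R=C(p)$. There is a critical rate $R_{\rm crit}(p)<C(p)$ above which it coincides with the sphere-packing exponent. That is, for $R_{\rm crit}(p)\le R<C(p)$, every sequence of codes of length $n$ and rate $R$ has error probability at least $2^{-n(E(R,p)+o(1))}$.

Both constructions are analyzed with the following variant of Poltyrev's bound~\cite{Pol94}. Its proof is in Appendix~\ref{app:ml}.

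\begin{lemma}\label{lem:ml}
Let $x$ be the encoding of a message in a block code of length $\ell$, and let $A_i$ be the number of other messages whose encoding is at distance $i$ from $x$. Suppose that for some $M\ge1$, $R\in(0,1)$ and $i_0\le\infty$,
\[
A_i\le M\cdot\mathbf 1[i\ge i_0]+M\binom{\ell}{i}2^{-(1-R)\ell}\qquad(0\le i\le\ell).
\]
Then the probability that the encoding of another message is at least as close to $x+\noise$ as $x$ is at most $M(\ell+1)\bigl(Z(p)^{i_0}+2^{-\ell E(R,p)}\bigr)$.
\end{lemma}

\section{A Rateless Code with Exponentially Small Error}
In this section we prove Theorem~\ref{thm:main}. Its algebraic core is the following decoder.

\begin{theorem}\label{thm:soft}
Let $q$ be a prime, let $\alpha_1,\ldots,\alpha_N\in\F_q$ be distinct, and let $d,K$ be integers with
\begin{equation}\label{eq:hyp}
2\le d<K\le N\qquad\text{and}\qquad d(\ln d+8)<q .
\end{equation}
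Let $\pi_1,\ldots,\pi_N:\F_q\to[0,1]$ satisfy $\sum_y\pi_i(y)\le1$, and put
\[
\cost(f)=\sum_{i=1}^N\log\frac1{\pi_i(f(\alpha_i))},\qquad \Lambda_N(d)=(N-K)\log d-13N .
\]
At most $q^{4d+6}$ polynomials $f$ of degree less than $K$ have $\cost(f)\le\Lambda_N(d)$. If the values $\pi_i(y)$ are rationals of $\poly(q)$ bits, these polynomials can be found deterministically in time $q^{O(d)}$.
\end{theorem}

For example, if each $\pi_i$ is uniform on a list of size at most $2^{-13}d^{1-K/N}$, the theorem finds all polynomials that pass through all the lists.

\subsection{Soft decoding of Reed--Solomon codes}
The Hasse derivatives of $f$ are defined by $f(X+T)=\sum_jf^{[j]}(X)T^j$. For a polynomial $Q\in\F_q[X,Y_0,\ldots,Y_d]$ we write $Q[f]=Q(X,f,f^{[1]},\ldots,f^{[d]})$. We use Kopparty's theorem in the form stated in~\cite{BCPZZ26}.

\begin{fact}[{\cite[Theorem~4.3]{Kop15}}]\label{fact:kop}
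Let $q$ be a prime and $d<K\le q$. Let $Q\ne0$ have degree less than $q$ in each $Y_j$, and weighted degree less than $q^2$ when $X$ has weight $1$ and $Y_j$ has weight $K-1-j$. Then at most $q^{4d+6}$ polynomials $f$ of degree less than $K$ satisfy $Q[f]=0$, and they can be found deterministically in time $q^{O(d+1)}$.
\end{fact}

\paragraph{The interpolation space.}
For a vector $c=(c_1,\ldots,c_d)$ of nonnegative integers, let $Y^c=\prod_{j\ge1}Y_j^{c_j}$, $|c|=\sum_jc_j$ and $w(c)=\sum_jjc_j$. Let $\Q$ be the span of the monomials
\[
X^sY_0^{c_0}Y^c\qquad\text{with}\qquad s<4Nd,\qquad c_0<d,\qquad |c|\le d(\ln d+3).
\]
If $X$ has weight $1$ and each $Y_j$ has weight at most $K$, these monomials have weighted degree less than
\begin{equation}\label{eq:deg}
4Nd+Kd(\ln d+4)\le d(K\ln d+8N).
\end{equation}
By~\eqref{eq:hyp} and $N\le q$, every nonzero $Q\in\Q$ satisfies the hypotheses of Fact~\ref{fact:kop}.

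\paragraph{The constraints.}
Give the pair $(i,y)$ the multiplicity
\[
\mu_{i,y}=\max\bigl\{0,\ \lfloor d\ln(d\,\pi_i(y))\rfloor\bigr\}.
\]
For every $i$ we then have
\begin{equation}\label{eq:budget}
\sum_{y:\ \mu_{i,y}>0}e^{\mu_{i,y}/d}\le d .
\end{equation}
For each pair $(i,y)$, expand
\begin{equation}\label{eq:subst}
Q\Bigl(\alpha_i+T,\ \ y+U-\sum_{j=1}^d(-T)^jY_j,\ \ Y_1,\ldots,Y_d\Bigr)
\end{equation}
in the variables $T,U,Y_1,\ldots,Y_d$. We require the coefficient of $T^tU^uY^c$ to vanish whenever $t+(d+1)u<\mu_{i,y}$. These are homogeneous linear constraints on $Q$.

Suppose that $Q$ satisfies them and that $f(\alpha_i)=y$. Taylor expansion around $\alpha_i+T$ gives $y=\sum_{j\ge0}(-T)^jf^{[j]}(\alpha_i+T)$. So if we set $Y_j=f^{[j]}(\alpha_i+T)$, the second argument in~\eqref{eq:subst} equals $f(\alpha_i+T)$ for a value of $U$ that is divisible by $T^{d+1}$. Hence
\begin{equation}\label{eq:vanish}
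f(\alpha_i)=y\quad\Longrightarrow\quad (X-\alpha_i)^{\mu_{i,y}}\ \text{divides}\ Q[f].
\end{equation}

\begin{claim}\label{claim:interp}
Some nonzero $Q\in\Q$ satisfies all the constraints.
\end{claim}
\begin{proof}
For an integer $W\ge0$, let $\Q_W\subseteq\Q$ be spanned by the monomials with $w(c)\le W$. Let $\nu(W)$ be the number of vectors $c$ with $w(c)\le W$, and let $\nu^*(W)$ count those that also have $|c|\le d(\ln d+3)$. Then $\dim\Q_W=4Nd^2\,\nu^*(W)$.

In~\eqref{eq:subst}, every factor $Y_j$ that comes from $Y_0$ is accompanied by $T^j$. So for $Q\in\Q_W$, the monomial $T^tU^uY^c$ can occur only if $w(c)\le W+t$. The number of constraints that are nontrivial on $\Q_W$ is therefore at most
\[
\kappa(W)=\sum_{i,y}\ \sum_{0\le t<\mu_{i,y}}\Bigl\lceil\frac{\mu_{i,y}-t}{d+1}\Bigr\rceil\,\nu(W+t).
\]
It suffices to find one $W$ with $\dim\Q_W>\kappa(W)$. We do so by averaging over $W$ with weights $x^W$, where $x=e^{-1/d}$. Put
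\[
\Theta=\sum_{W\ge0}x^W\nu(W)=\frac1{1-x}\sum_cx^{w(c)}=\frac1{1-x}\prod_{j=1}^d\frac1{1-x^j}.
\]

\emph{The unknowns.} Draw $c$ with probability proportional to $x^{w(c)}$. Its coordinates are independent geometric variables, with
\[
\mathbb E\,c_j=\frac1{e^{j/d}-1}\le\frac dj,\qquad
\operatorname{Var}c_j=\frac1{4\sinh^2(j/2d)}\le\frac{d^2}{j^2}.
\]
Thus $|c|$ has mean at most $d(\ln d+1)$ and variance at most $2d^2$. By Chebyshev's inequality, $|c|\le d(\ln d+3)$ with probability at least $\frac12$. This probability equals $\Theta^{-1}\sum_Wx^W\nu^*(W)$, so
\begin{equation}\label{eq:unknowns}
\sum_{W\ge0}x^W\dim\Q_W\ge2Nd^2\,\Theta .
\end{equation}

\emph{The constraints.} We have $\sum_{W\ge0}x^W\nu(W+t)\le x^{-t}\Theta$. Moreover, for $\mu\ge1$,
\[
\sum_{0\le t<\mu}\Bigl\lceil\frac{\mu-t}{d+1}\Bigr\rceil x^{-t}
\le x^{-\mu}\sum_{r\ge1}\Bigl\lceil\frac r{d+1}\Bigr\rceil x^r
=x^{-\mu}\cdot\frac{x}{1-x}\cdot\frac1{1-x^{d+1}}
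\le1.6\,d\,e^{\mu/d},
\]
because $x/(1-x)\le d$ and $x^{d+1}\le1/e$. Summing over $(i,y)$ and using~\eqref{eq:budget} gives
\[
\sum_{W\ge0}x^W\kappa(W)\le1.6\,Nd^2\,\Theta .
\]
This is smaller than the right-hand side of~\eqref{eq:unknowns}, so a suitable $W$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
The linear system on $\Q$ has $q^{O(d)}$ unknowns and equations. By Claim~\ref{claim:interp}, Gaussian elimination finds a nonzero solution $Q$ in time $q^{O(d)}$. Let $\deg f<K$ and $\cost(f)\le\Lambda_N(d)$. Since $13\ln2>9$,
\[
\sum_{i=1}^N\ln\bigl(d\,\pi_i(f(\alpha_i))\bigr)\ge K\ln d+9N .
\]
By~\eqref{eq:vanish}, the number of zeros of $Q[f]$, counted with multiplicity, is at least
\[
\sum_{i=1}^N\mu_{i,f(\alpha_i)}\ge d(K\ln d+9N)-N\ge d(K\ln d+8N).
\]
By~\eqref{eq:deg} this exceeds the degree of $Q[f]$, so $Q[f]=0$. Fact~\ref{fact:kop} lists all solutions of this equation, and we keep those of low cost. Since $d\ge2$, the last inequality survives if each multiplicity is one unit too small, so the logarithms need only be approximated.
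\end{proof}

\subsection{Binary expansions}
Let $b=\lceil\log q\rceil$, and let $\bin(z)\in\bit^b$ be the binary expansion of $z\in\F_q=\{0,\ldots,q-1\}$. In the setting of Theorem~\ref{thm:soft}, put $\ell=Nb$. For $y\in\bit^\ell$ and $0\le r\le\ell$, let $\mathcal S(y,r)$ be the set of polynomials $f$ of degree less than $K$ for which $\bin(f(\alpha_1))\cdots\bin(f(\alpha_N))$ is at distance exactly $r$ from $y$.

\begin{lemma}\label{lem:sphere}
Assume~\eqref{eq:hyp}, and assume that $\Lambda=\Lambda_N(d)$ is nonnegative.
\begin{enumerate}
\item If $\ell H(r/\ell)\le\Lambda$, then $\mathcal S(y,r)$ can be listed in time $q^{O(d)}$.
\item For every $r$, we have $|\mathcal S(y,r)|\le q^{4d+6}\,\ell^{\,b}\,2^s$, where $s=\max\{0,\ \ell H(r/\ell)-\Lambda\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=r/\ell$. Put $\pi_i(z)=\tau^h(1-\tau)^{b-h}$, where $h$ is the distance from $\bin(z)$ to the $i$th block of $y$. Then $\sum_z\pi_i(z)\le1$, and every $f\in\mathcal S(y,r)$ has cost exactly $\ell H(\tau)$. Part~1 follows from Theorem~\ref{thm:soft}.

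For Part~2, assign to each $f\in\mathcal S(y,r)$ the shortest prefix $(f(\alpha_1),\ldots,f(\alpha_j))$, with $j\ge0$, whose contribution to the cost is at least $s$. Such a prefix exists because $\Lambda\ge0$. The assigned prefixes form a prefix-free set. Every nonzero $\pi_i(z)$ is at least $\ell^{-b}$, so each assigned prefix has probability at least $2^{-s}\ell^{-b}$ under the $\pi_i$. By Kraft's inequality there are at most $2^s\ell^{\,b}$ of them. Fix one, and replace $\pi_1,\ldots,\pi_j$ by the point masses on its entries. Every $f\in\mathcal S(y,r)$ with this prefix now has cost at most $\Lambda$. By Theorem~\ref{thm:soft}, there are at most $q^{4d+6}$ such $f$.
\end{proof}

\begin{remark}
Take $q=N^{1+o(1)}$ and $K/N\to R$. By Part~1, the binary expansion of the Reed--Solomon code can be list decoded from any fraction $\rho<\dGV(R)$ of errors in time $2^{\ell^{H(\rho)/(1-R)+o(1)}}$. So this explicit binary code reaches list-decoding capacity with subexponential time and list size.
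\end{remark}

\subsection{The encoder}
Given $k$, let $q\le2k$ be the least prime that is at least $k$, let $b=\lceil\log q\rceil$, and set
\[
d_0=\lceil k^\gamma\rceil,\qquad d_1=\lfloor k/b^3\rfloor,\qquad v=4d_0+12,\qquad K=\Bigl\lceil\frac k{b-1}\Bigr\rceil+v .
\]
Then $Kb=(1+o(1))k$. For large $k$ we have $d_0\le d_1$, and~\eqref{eq:hyp} holds whenever $2\le d\le d_1$ and $K\le N\le q$.

For $z\in\F_q$, let $\|z\|$ be the least number of nonzero digits in a representation $z\equiv\sum_{j<b}\sigma_j2^j\pmod q$ with $\sigma_j\in\{0,1,-1\}$. Subtracting two binary expansions digit by digit shows that
\begin{equation}\label{eq:signed}
\dist(\bin(z),\bin(z'))\ge\|z-z'\| .
\end{equation}

\begin{definition}
A polynomial $h$ of degree less than $K$ is \emph{light} if there is a run $I$ of $N$ consecutive residues modulo $q$, with $K\le N\le q$, such that $t=\sum_{\alpha\in I}\|h(\alpha)\|$ satisfies
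\begin{equation}\label{eq:light}
Nb\cdot H\Bigl(\frac t{Nb}\Bigr)+t\le\Lambda_N(d_0).
\end{equation}
\end{definition}

\begin{claim}\label{claim:V}
There is a monic polynomial $V$ of degree $v$ that divides no nonzero light polynomial. It can be found deterministically in time $2^{k^{\gamma+o(1)}}$.
\end{claim}
\begin{proof}
There are at most $q^4$ pairs $(I,t)$. Fix a pair that satisfies~\eqref{eq:light}, and let $\tau=t/(Nb)$. Let $\pi$ be the distribution of $\sum_{j<b}\sigma_j2^j\bmod q$, where the $\sigma_j$ are independent and take each of the values $1$ and $-1$ with probability $\tau/2$, and the value $0$ otherwise. Then $\pi(z)\ge(\tau/2)^{\|z\|}(1-\tau)^{b-\|z\|}$. If we use $\pi$ at every point of $I$, every $h$ with $\sum_{\alpha\in I}\|h(\alpha)\|=t$ has cost at most $Nb\,H(\tau)+t\le\Lambda_N(d_0)$. By Theorem~\ref{thm:soft}, there are at most $q^{4d_0+10}$ light polynomials in total, and we can list them in time $q^{O(d_0)}$.

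We finish with a counting argument like the one for shortened cyclic codes~\cite{Kas69}. A nonzero light polynomial has at most $K/v$ monic irreducible factors of degree $v$. There are at least $q^v/(2v)$ monic irreducible polynomials of degree $v$, and $q^v/(2v)>q^{4d_0+10}K/v$ because $q^2>2K$. So $V$ exists. Exhaustive search finds it in time $q^{O(d_0)}=2^{k^{\gamma+o(1)}}$.
\end{proof}

\begin{construction}\label{con:rs}
The preprocessing step computes the lexicographically first $V$ as in Claim~\ref{claim:V}. To encode $m\in\bit^k$, pad it with zeros and cut it into $K-v$ chunks of $b-1$ bits. Since $2^{b-1}<q$, we can read the chunks as the coefficients of a polynomial $g_m\in\F_q[X]$ of degree less than $K-v$. Put $f_m=V\cdot g_m$. The codeword is
\[
\bin(f_m(0))\ \ \bin(f_m(1))\ \ \bin(f_m(2))\ \cdots,
\]
with arguments taken modulo $q$.
\end{construction}

Fast polynomial multiplication and multipoint evaluation compute a whole period of the codeword in time $k\cdot\poly(\log k)$.

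\subsection{Distance distribution}
Fix $p$ and $\delta$, and let $R=C(p)-\delta$ and $n=\lceil k/R\rceil$. A window of $n$ bits contains $N=\lfloor n/b\rfloor-1$ consecutive complete blocks. We use only the first $N$ of them, which have total length $\ell=Nb=(1-o(1))n$. We have $K/N\to R$, and $K<N\le q$ for large $k$, so the evaluation points are distinct. Furthermore,
\begin{equation}\label{eq:limits}
\Lambda_N(d_0)/\ell\to\gamma(1-R)\qquad\text{and}\qquad\Lambda_N(d_1)/\ell\to1-R .
\end{equation}

\begin{claim}\label{claim:spectrum}
Fix a message and a window. Let $A_i$ be the number of other messages whose encoding differs from that of the given message in exactly $i$ of the $\ell$ positions. Then $A_i=0$ for $i<(\Delta(R)-o(1))\ell$, and for all $i$,
\[
A_i\le2^{o(n)}\Bigl(1+\binom{\ell}{i}2^{-(1-R)\ell}\Bigr).
\]
\end{claim}
\begin{proof}
For $m\ne m'$, the polynomial $h=f_m-f_{m'}$ is a nonzero multiple of $V$, so it is not light. Let $\tau\ell$ be the sum of $\|h(\alpha)\|$ over the $N$ evaluation points. By~\eqref{eq:limits}, $H(\tau)+\tau\ge\gamma(1-R)-o(1)$. The left-hand side is continuous and strictly increasing on $[0,\frac12]$, so $\tau\ge\Delta(R)-o(1)$. The first assertion now follows from~\eqref{eq:signed}.

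For the second, apply Part~2 of Lemma~\ref{lem:sphere} with $d=d_1$, taking for $y$ the encoding of the given message. We have $q^{4d_1+6}\ell^{\,b}=2^{o(n)}$ and $2^{\ell H(i/\ell)}\le(\ell+1)\binom{\ell}{i}$. By~\eqref{eq:limits}, $\Lambda_N(d_1)=(1-R)\ell-o(n)$.
\end{proof}

\subsection{The decoder and its error}
Let $y\in\bit^\ell$ be the noisy content of the $N$ blocks. Let $r^*$ be the largest $r\le\ell/2$ with $\ell H(r/\ell)\le\Lambda_N(d_1)$. For $r=0,1,\ldots,r^*$, the decoder does the following.
\begin{enumerate}
\item Let $d$ be the least integer with $d\ge2$ and $\Lambda_N(d)\ge\ell H(r/\ell)$. Note that $d\le d_1$.
\item List $\mathcal S(y,r)$, using Lemma~\ref{lem:sphere} with this $d$.
\item If the list contains a polynomial of the form $f_m$, output the first such $m$ and halt.
\end{enumerate}
If no message is found, it outputs $0^k$. It also outputs $0^k$ if $K<N\le q$ fails or $\Lambda_N(d_1)<0$, which does not happen for fixed $R$ and large $k$.

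\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Error.} The decoder returns a nearest codeword whenever some codeword is within distance $r^*$ of $y$. So it errs only if the noise has weight greater than $r^*$, or if another codeword is at least as close to $y$ as the transmitted one.

By~\eqref{eq:limits}, $r^*/\ell\to\dGV(R)>p$. By Chernoff's bound, the first event has probability at most $2^{-\ell(D(\dGV(R)\|p)-o(1))}$. Taking $\tau=\dGV(R)$ in~\eqref{eq:E} shows that $D(\dGV(R)\|p)\ge E(R,p)$. For the second event, Claim~\ref{claim:spectrum} lets us apply Lemma~\ref{lem:ml} with $M=2^{o(n)}$ and $i_0=(\Delta(R)-o(1))\ell$. Together these bounds give $\er(p,k,n)\le2^{-n(E^*-o(1))}$.

\emph{Optimality.} As $\delta\to0$ we have $E(R,p)\to0$, whereas $\Delta(R)\ge\Delta(C(p))>0$. Hence for all small $\delta$ we have both $E^*=E(R,p)$ and $R\ge R_{\rm crit}(p)$. In this range the sphere-packing bound matches $E^*$.

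\emph{Complexity.} Preprocessing and encoding were treated above. The decoder performs at most $\ell$ iterations, each in time $q^{O(d_1)}=2^{O(k/\log^2k)}$. Let $\rho\in(p,\dGV(R))$ satisfy $H(\rho)=H(p)+\delta/2$. Except with probability $2^{-\Omega(n)}$, the noise has weight at most $\rho\ell$. The decoder then halts at some $r\le\rho\ell$, and all its iterations use $d\le k^{H(\rho)/(1-R)+o(1)}$. Since $1-R=H(p)+\delta$,
\[
\frac{H(\rho)}{1-R}=1-\frac{\delta}{2(1-R)}<1-\frac\delta2 .
\]
The running time is thus at most $2^{k^{1-\delta/2}}$ for large $k$.
\end{proof}

\section{Linear-Time Rateless Codes}
In this section we prove Theorem~\ref{thm:linear}.

\paragraph{Inner Code.}
We use the method of conditional expectations, as Porat and Rothschild~\cite{PR11} do for a single block code.

\begin{theorem}\label{thm:inner}
Let $k\ge2$ and $P=k^2$. In time $2^{2k}\poly(k)$ one can deterministically compute vectors $G_0,\ldots,G_{P-1}\in\F_2^k$ such that the rateless code $\enc(m,i)=\langle G_{i\bmod P},m\rangle$ has the following properties.
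\begin{enumerate}
\item In every window of length $n\le P$ and for every $i$, at most $2k^6\binom ni2^{k-n}$ nonzero messages have an encoding of weight $i$.
\item If $k/n\to R\in(0,1)$, then every window of length $n$ has distance at least $(\dGV(R)-o(1))n$, and maximum-likelihood decoding has error at most $2^{-n(E(R,p)-o(1))}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A_{a,n,i}$ be the number of nonzero messages of weight $i$ in the window of length $n$ at offset $a$, and put
\[
\Phi=\sum_{a=0}^{P-1}\ \sum_{n=1}^P\ \sum_{i=0}^n\frac{A_{a,n,i}}{\binom ni2^{k-n}} .
\]
Choose the $G_j$ independently and uniformly. The positions of a window of length at most $P$ are distinct modulo $P$, so each nonzero message has a uniform encoding there. Every term of $\Phi$ thus has expectation less than $1$, and $\mathbb E\,\Phi\le P^2(P+1)\le2k^6$.

Now fix $G_0,G_1,\ldots$ in turn, each time minimizing the conditional expectation of $\Phi$. This expectation is a weighted sum of $2^k\poly(k)$ binomial probabilities, and there are $2^k$ candidates for each vector. At the end $\Phi\le2k^6$, which gives Part~1.

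The bound in Part~1 is less than $1$ for $i\le(\dGV(R)-o(1))n$, which gives the distance. By linearity, the same bound holds for the distances from any codeword. The error bound follows from Lemma~\ref{lem:ml} with $M=2k^6$ and $i_0=\infty$.
\end{proof}

\paragraph{Outer Code.}
We use the expander codes of Sipser and Spielman~\cite{SS96} for Part~1 of the following fact, and Spielman's codes~\cite{Spi96} for Part~2. The decoder of~\cite{SS96} acts on the received word only through its syndrome. Padding with zeros gives all large lengths.

\begin{fact}\label{fact:exp}
There are constants $c\in(0,1)$ and $B\ge2$ such that, for all large $t$, the following can be constructed deterministically in time $\poly(t)$.
\begin{enumerate}
\item A binary $\lfloor t/2\rfloor\times t$ matrix $S_t$ with at most $B$ ones per column, such that every vector $e$ of weight at most $ct$ can be recovered from $S_te$ in time $O(t)$.
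\item A binary linear code of dimension $t$ and length at most $Bt$ that can be encoded, and decoded from $ct$ errors, in time $O(t)$.
\end{enumerate}
\end{fact}

Let $j$ be the largest integer with $(2B)^j\le\min\{\beta(k),\log\log k\}$, and let $\eps=\frac c2(2B)^{-j}$. Then $j\to\infty$, $\eps\ge c/(2\beta)$ and $\eps\ge c/(2\log\log k)$.

\begin{claim}\label{claim:outer}
There is a binary linear code of dimension $k$ and length at most $(1+B2^{-j})k$ that can be encoded, and decoded from $\eps k$ errors, in time $O(k)$. The constant in the running time is absolute.
\end{claim}
\begin{proof}
Let $t_i=\lfloor k/2^i\rfloor$. Put $x_0=m$ and $x_{i+1}=S_{t_i}x_i$ for $i<j$. The codeword consists of $x_0$, followed by the encoding of $x_j$ under the code of Part~2 of Fact~\ref{fact:exp}.

Suppose that there are at most $\eps k$ errors. For $i\le j$ we have $B^i\eps k\le ck/2^{i+1}\le ct_i$. In particular, $x_j$ can be recovered. Let $x_0+e_0$ be the received version of $x_0$, and put $e_{i+1}=S_{t_i}e_i$. Then $\wt(e_i)\le B^i\eps k\le ct_i$. Applying the matrices to $x_0+e_0$ gives $x_j+e_j$, and hence $e_j$. Part~1 of Fact~\ref{fact:exp} now recovers $e_{j-1},\ldots,e_0$ in turn. Both encoding and decoding take time $O(\sum_it_i)=O(k)$.
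\end{proof}

\begin{construction}[the concatenated code]\label{con:concat}
Let $\kin=\lceil\sqrt{\log k}\,\rceil$. Encode $m$ with the code of Claim~\ref{claim:outer}, pad the result with zeros, and cut it into $L=(1+o(1))k/\kin$ blocks of $\kin$ bits. Encode each block with the code of Theorem~\ref{thm:inner} for dimension $\kin$. The codeword is sent in rounds, and round $r$ consists of the $r$th bit of each of the $L$ inner codewords.

A window of $n$ bits contains $\nin=\lfloor n/L\rfloor-1$ consecutive complete rounds. These give a window of length $\nin$ of each inner codeword. The decoder applies maximum-likelihood decoding to each of these windows, and then runs the outer decoder.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We have $\kin/\nin\to R<C(p)$. By Theorem~\ref{thm:inner}, each block is decoded incorrectly with probability at most $2^{-\eta\kin}$, for some $\eta=\eta(p,\delta)>0$. These events are independent. The outer decoder succeeds unless at least $s=\lfloor\eps k/\kin\rfloor+1$ blocks are wrong. Since $L\le2k/\kin$ and $\log(1/\eps)=o(\kin)$,
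\[
\er(p,k,n)\le\binom Ls2^{-\eta\kin s}\le\Bigl(\frac{2e}{\eps}\,2^{-\eta\kin}\Bigr)^s\le2^{-\eta\kin s/2}\le2^{-\eta\eps k/2}=2^{-\Omega(k/\beta)} .
\]

Both $\kin$ and $\nin$ are $O(\sqrt{\log k})$. So in time $k^{o(1)}$ we can compute the inner generating matrix, a table of all inner products of $\kin$-bit vectors, and a table of the maximum-likelihood decoder for the inner window. The inner window is the same for all blocks. With these tables, inner encoding takes $O(1)$ steps per bit and inner decoding takes $O(\nin)$ steps per block. The outer code takes $O(k)$ steps. The total is $O(n)+k^{o(1)}$, and only the last term depends on $p$ and $\delta$.
\end{proof}

\begin{remark}
The guarantee for all windows comes from the inner code alone. Substituting Theorem~\ref{thm:inner} into the concatenation of~\cite{ADE14} therefore extends their main theorem to all windows with its bound on parallel time unchanged.
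\end{remark}

\appendix
\section{Omitted Proofs}
\subsection{Proof of Lemma~\ref{lem:ml}}\label{app:ml}
Let $p_t=\Pr[\wt(\noise)=t]$, so that $p_t\le2^{-\ell D(t/\ell\|p)}$. For a fixed vector $z$ of weight $i$, let
\[
\theta(i,t)=\Pr\bigl[\dist(\noise,z)\le t\ \big|\ \wt(\noise)=t\bigr].
\]
By symmetry this depends only on $i$ and $t$. We use two bounds on $\theta$.

First, $\sum_tp_t\,\theta(i,t)$ is the probability that at least half of $i$ given bits are flipped. It is at most $2^i(p(1-p))^{i/2}=Z(p)^i$. Second, $\sum_i\binom{\ell}{i}\theta(i,t)$ is the volume of a Hamming ball of radius $t$. For $t\le\ell/2$ it is at most $2^{\ell H(t/\ell)}$.

Let $t^*=\dGV(R)\ell$. We count every noise vector of weight greater than $t^*$ as a failure, and apply the union bound to the others. The probability in the lemma is then at most
\[
\sum_{t>t^*}p_t+\sum_{t\le t^*}p_t\sum_iA_i\,\theta(i,t)
\ \le\ \sum_{t>t^*}p_t+M\sum_{t\le t^*}p_t\,2^{-\ell(1-R-H(t/\ell))}+M\sum_{i_0\le i\le\ell}Z(p)^i .
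\]
By~\eqref{eq:E}, each summand with $t\le\ell/2$ in the first two sums on the right is at most $2^{-\ell E(R,p)}$. The same bound holds for $t>\ell/2$, because then $D(t/\ell\|p)\ge D(\frac12\|p)\ge E(R,p)$. These two sums have $\ell+1$ terms in total, and the last sum is at most $(\ell+1)Z(p)^{i_0}$. Since $M\ge1$, the lemma follows. \qed

\end{document}
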